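\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\FF}{\mathbb F}
\newcommand{\zz}{\mathbb Z}
\newcommand{\kk}{\Bbbk}

\begin{document}
\title{Conjugacy classes in algebra and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hochschild homology of a cocommutative Hopf algebra in degree zero is a linear version of the set of components of a free loop space. We compare its growth with that of the Hopf algebra itself.

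We prove a gap theorem for conjugacy growth: a finitely generated, residually torsion-free nilpotent group is either nilpotent or has conjugacy growth at least $\exp(\varepsilon n^{1/4})$. For an arbitrary finitely generated group and a prime $p$, the conjugacy growth dominates the growth of the graded group algebra mod $p$ in exponential rate. It also does so in order of growth, unless the associated Lie algebra grows at most linearly. These bounds count closed geodesics of every Riemannian metric, however degenerate.

For restricted enveloping algebras we remove the exception by means of the weight filtration of the power maps. We show moreover that the center of the restricted enveloping algebra of an $n$-dimensional $p$-nilpotent Lie algebra has dimension at least $\exp(n^{1-o(1)})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed, connected Riemannian manifold with fundamental group $G$, and let $\mathcal LM$ be its free loop space. The components of $\mathcal LM$ are the conjugacy classes of $G$, and the $r^{\text{th}}$-power map sends the class of $x$ to the class of $x^r$. Every nontrivial class contains a closed geodesic. Classes that are unrelated by power maps contain geometrically distinct closed geodesics.

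Higher homology classes of $\mathcal LM$ also produce closed geodesics, but a single degenerate geodesic can carry many of them. Components are therefore the natural source of lower bounds that hold for all metrics. The relevant invariant is the \emph{conjugacy growth function} $\xi(n)$, the number of conjugacy classes that meet the ball of radius $n$ for a finite generating set of $G$.

Over a field $\kk$ we have
$$H_0(\mathcal LM;\kk)=HH_0(\kk G)=\kk G/[\kk G,\kk G].$$
Let $H$ be a finitely generated Hopf algebra with augmentation ideal $J$, and put
\begin{equation}\label{eqn:ac}
a(n)=\dim H/J^{n+1},\qquad c(n)=\dim H/\big(J^{n+1}+[H,H]\big).
\end{equation}
Clearly $c\leq a$, and for $H=\kk G$ we also have $c\leq \xi$ (Lemma \ref{lem:ball}). The function $a$ is computable from a Lie algebra. In this paper we show that $c$ is usually almost as large as $a$.

\subsection{History}
Hess \cite{hess} constructed power maps on the Hochschild complex of a cocommutative Hopf algebra, as models for the power maps of free loop spaces, and proposed the study of the resulting Hodge decomposition. The size of the homology of such complexes was determined only recently in the simply connected case. Guo, Huang, Liu and Liu \cite{ghll} proved Vigu\'e-Poirrier's conjecture that rational free loop homology grows exponentially whenever based loop homology does. Duan and Xie \cite{duan-xie} obtained superpolynomial lower bounds mod $p$. Neither result concerns the components of the free loop space.

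For word growth, Grigorchuk \cite{grigorchuk} used the function $a$ to prove that a finitely generated residually $p$ group is virtually nilpotent or grows at least like $\exp(\sqrt n)$. Lubotzky and Mann \cite{lubotzky-mann} extended this to residually nilpotent groups.

Conjugacy growth was introduced by Babenko \cite{babenko} in order to count closed geodesics; see \cite{guba-sapir} for examples and conjectures. Essentially any nondecreasing, at most exponential function can occur \cite{hull-osin}, so a gap theorem requires a hypothesis. Solvable groups \cite{breuillard-cornulier} and linear groups \cite{bclm} are virtually nilpotent or have exponential conjugacy growth. For residually finite groups, Barnea, Camina, Ershov and Lewis \cite{bcel} showed that a group covered by the conjugates of finitely many cyclic subgroups is virtually cyclic.

The finite counterpart of these questions asks for the least number of conjugacy classes in a group of order $p^n$. Jaikin-Zapirain \cite{jaikin} proved a lower bound that is slightly more than linear in $n$. Kov\'acs and Leedham-Green \cite{klg} found groups of order $p^p$ with fewer than $p^3$ classes.

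\subsection{Summary of results}
For a nondecreasing function $f\geq 1$, set
$$\rate f=\limsup_{n\to\infty}\frac{\log f(n)}n,\qquad
\ord f=\inf\{\theta>0\mid \log f(n)=O(n^\theta)\}.$$
Our first result is a gap theorem. It is uniform in the generating set.

\begin{mainthm}\label{thm:A}
Let $G$ be a group with a generating set of $g$ elements. If the torsion-free nilpotent quotients of $G$ have unbounded Hirsch length, then
$$\xi\big(8(g+1)w^4\big)\geq 2^{w/2}\qquad\text{for every integer } w\geq 2.$$
In particular, a finitely generated, residually torsion-free nilpotent group is either nilpotent or satisfies $\xi(n)\geq\exp(\varepsilon n^{1/4})$ for some $\varepsilon>0$ and all large $n$.
\end{mainthm}

In characteristic $p$, let $\ell(m)$ denote the dimension of the associated graded restricted Lie algebra in degrees at most $m$ (Notation \ref{notn:dim}).

\begin{mainthm}\label{thm:B}
Let $G$ be a finitely generated group, and let $H=\FF_pG$.
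\begin{enumerate}
\item We have $\rate\xi\geq\rate c=\rate a$.
\item If $\ell(m)/m$ is unbounded, then $\ord\xi\geq\ord c=\ord a\geq 1/2$.
\end{enumerate}
\end{mainthm}

Part (1) is an analogue in degree zero, for filtered Hopf algebras in characteristic $p$, of the theorem of \cite{ghll}. For restricted enveloping algebras, the hypothesis in part (2) can be dropped.

\begin{mainthm}\label{thm:C}
Let $L$ be a finitely generated restricted Lie algebra over a field of characteristic $p$, and let $H=u(L)$. Then $\rate c=\rate a$ and $\ord c=\ord a$. Moreover, either $a$ is polynomially bounded or $\ord c\geq 1/2$.
\end{mainthm}

The equality of orders is false in characteristic zero (Example \ref{ex:witt}). Its proof also solves the infinitesimal version of the class number problem, up to the $o(1)$ in the exponent.

\begin{mainthm}\label{thm:D}
If $L$ is a $p$-nilpotent restricted Lie algebra of dimension $n\geq 2$, then the center of $u(L)$ has dimension at least
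$$\frac17\exp\Big(\frac{n}{32}\,e^{-4\sqrt{\log n}}\Big).$$
\end{mainthm}

This bound is independent of $p$, so the groups of \cite{klg} show that it has no analogue for group algebras. In section \ref{sec:geodesics} we translate Theorems \ref{thm:A} and \ref{thm:B} into lower bounds for the number of closed geodesics.

\begin{rmk}
The natural goal is an analogue of Grigorchuk's theorem for the conjugacy growth of all residually nilpotent groups, and we do not reach it. For residually $p$ groups, Corollary \ref{cor:respgap} leaves open the case $m\leq \ell(m)\leq Cm$. Note also that $\rate$ and $\ord$ are upper limits. We do not claim that the exponent $1/4$ in Theorem \ref{thm:A} is optimal.
\end{rmk}

\subsection{Notation and conventions}
\begin{itemize}
\item Except in Example \ref{ex:witt}, $\kk$ is a field of characteristic $p>0$. We write $\varphi(x)=1+x+\cdots+x^{p-1}$.
\item The letter $H$ denotes either the group algebra $\kk G$ of a finitely generated group or the restricted enveloping algebra $u(L)$ of a finitely generated restricted Lie algebra.
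\item For an algebra $A$, we put $\kappa(A)=\dim A/[A,A]$. For a finite group $Q$, the number of conjugacy classes is $\kappa(\kk Q)$.
\item Quotients of $H$ carry the image of the $J$-adic filtration. The Hilbert series of a filtered vector space $N=N^0\supset N^1\supset\cdots$ is $N(t)=\sum_j\dim (N^j/N^{j+1})t^j$. The Hilbert series of $H$ and of $H/[H,H]$ are denoted $P(t)$ and $C(t)$.
\item The lower central series of a group is $\gamma_1\supset\gamma_2\supset\cdots$.
\end{itemize}

\section{Hochschild homology in degree zero}

We begin by recalling the finite quotients of $H$. We then view $HH_0$ as the space of generators of the adjoint module, which allows us to estimate it by counting dimensions.

\subsection{The dimension series}

\begin{notn}\label{notn:dim}
If $H=\kk G$, put
$$G_m=\{x\in G\mid x-1\in J^m\},\qquad l_m=\log_p|G_m:G_{m+1}|,\qquad H_m=\kk[G/G_{m+1}].$$
If $H=u(L)$, put
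$$L_m=L\cap J^m,\qquad l_m=\dim L_m/L_{m+1},\qquad H_m=u(L/L_{m+1}).$$
In both cases, $\ell(x)=\sum_{j\leq x}l_j$ for real $x>0$.
\end{notn}

We have $[G_i,G_j]\subset G_{i+j}$ and $[L_i,L_j]\subset L_{i+j}$, as well as $L_i^{[p]}\subset L_{pi}$. Lazard's formula \cite[Chapter 11]{ddms} states that
\begin{equation}\label{eqn:lazard}
G_m=\prod_{ip^r\geq m}\gamma_i(G)^{p^r}.
\end{equation}

\begin{thm}[\cite{jennings}, \cite{riley-shalev}]\label{thm:jennings}
The algebra $H_m$ is finite dimensional and local, with Hilbert series
$$P_m(t)=\prod_{j\leq m}\varphi(t^j)^{l_j}.$$
The projection $H\to H_m$ is an isomorphism modulo $J^{m+1}$, so that $P(t)=\prod_{j}\varphi(t^j)^{l_j}$.
\end{thm}

For restricted Lie algebras we need a slightly more precise statement, which is proved in Appendix \ref{app:pbw}. Since $P_m$ has degree at most $(p-1)m\,\ell(m)$, we obtain
\begin{equation}\label{eqn:finite}
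\kappa(H_m)\leq c\big((p-1)m\,\ell(m)\big).
\end{equation}

\begin{lem}\label{lem:ball}
If $H=\kk G$, then $c(n)\leq\xi(n)$ for all $n$.
\end{lem}

\begin{proof}
The algebra $H/J^{n+1}$ is spanned by the products of at most $n$ elements $s-1$, with $s$ a generator. It is therefore spanned by the ball of radius $n$. Conjugate elements agree modulo $[H,H]$.
\end{proof}

The next two lemmas translate between the growth of $\ell$ and orders of growth. Set
$$\beta=\limsup_{m\to\infty}\frac{\log(1+\ell(m))}{\log m}\in[0,\infty].$$

\begin{lem}\label{lem:order}
\begin{enumerate}
\item We have $\ord a\leq\beta/(\beta+1)$, where this is read as $1$ if $\beta=\infty$.
\item Let $b,\delta>0$. If there are infinitely many $m$ with $\ell(m)\geq m^b$ and $\log\kappa(H_m)\geq\delta\,\ell(m)$, then $\ord c\geq b/(b+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $a$ is at most exponential, so assume that $\beta<b<\infty$. For $t=e^{-\varepsilon}$ we have $a(n)t^n\leq P(t)$, and
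\begin{equation}\label{eqn:logP}
\log P(t)\leq(p-1)\sum_jl_jt^j=(p-1)(1-t)\sum_j\ell(j)t^j.
\end{equation}
The right side is $O(\varepsilon^{-b})$. Now take $\varepsilon=n^{-1/(b+1)}$.

(2) For such an $m$, let $n=(p-1)m\,\ell(m)$. Then $n\leq (p-1)\ell(m)^{1+1/b}$, while $\log c(n)\geq\delta\,\ell(m)$ by (\ref{eqn:finite}).
\end{proof}

\begin{lem}\label{lem:dichotomy}
Either $a$ is polynomially bounded or $l_m\geq1$ for all $m$.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the ordinary Lie subalgebra of $\gr H$ generated by $J/J^2$. Then $\gr H$ is a quotient of the enveloping algebra of $\mathfrak n$. The component $\mathfrak n_m$ lies in the span of the image of $G_m/G_{m+1}$, respectively $L_m/L_{m+1}$. If $l_m=0$, then $\mathfrak n_m=0$, and $\mathfrak n$ is finite dimensional.
\end{proof}

\subsection{The adjoint module}

The \emph{adjoint action} of $H$ on itself is given by $x\cdot y=xyx^{-1}$ for $x\in G$ and by $x\cdot y=xy-yx$ for $x\in L$. It satisfies
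\begin{equation}\label{eqn:adjoint}
J^i\cdot J^j\subset J^{i+j}\qquad\text{and}\qquad J\cdot H=[H,H].
\end{equation}
For groups, both statements follow from $(x-1)\cdot y=[x-1,y]x^{-1}=[x,yx^{-1}]$. For Lie algebras the first is clear, and the second follows from $[xy,z]=[x,yz]+[y,zx]$.

By Nakayama's lemma, \emph{any set of elements that spans $H_m/[H_m,H_m]$ generates the adjoint module $H_m$}. We combine this observation with the following count, familiar from the theory of Golod and Shafarevich.

\begin{lem}\label{lem:count}
Let $A$ be a finite-dimensional filtered algebra and $N$ a finite-dimensional filtered $A$-module, so that $A^iN^j\subset N^{i+j}$. Assume that both filtrations end in $0$. If $N$ is generated by elements $y_i\in N^{d_i}$, then
$$N(t)\leq A(t)\sum_it^{d_i}\qquad\text{for all }0<t<1.$$
\end{lem}

\begin{proof}
The image of $Ay_i$ in $N/N^{n+1}$ has dimension at most $\dim A/A^{n+1-d_i}$, where $A^j=A$ for $j\leq0$. Thus
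$$\dim N/N^{n+1}\leq\sum_i\dim A/A^{n+1-d_i}.$$
Multiply by $(1-t)t^n$ and sum over $n\geq 0$.
\end{proof}

\subsection{Exponential growth}

\begin{thm}\label{thm:rate}
For all $m\geq1$ and $0<t<1$, we have $C(t)\geq\varphi(t^m)^{l_m}$. Consequently $\rate c=\rate a$.
\end{thm}

\begin{proof}
Let $C_m(t)$ be the Hilbert series of $H_m/[H_m,H_m]$. Then $C_m\leq C$ coefficientwise. Choose a basis of $H_m/[H_m,H_m]$ adapted to the filtration, and lift each basis element to the same filtration level of $H_m$. The lifts generate the adjoint module.

The subgroup $G_m/G_{m+1}$, respectively the ideal $L_m/L_{m+1}$, is central. The adjoint action on $H_m$ therefore factors through $H_{m-1}$. Lemma \ref{lem:count} with $A=H_{m-1}$ gives $P_m(t)\leq P_{m-1}(t)C_m(t)$, which is the first assertion.

Suppose that $\rate c<\rate a$. Then there are $0<\tau<t<1$ with $C(t)<\infty$ and $P(\tau)=\infty$. The first assertion gives $l_m\log(1+t^m)\leq\log C(t)$, so $l_m=O(t^{-m})$. By (\ref{eqn:logP}), $P(\tau)<\infty$, a contradiction.
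\end{proof}

Together with Lemma \ref{lem:ball}, this proves Theorem \ref{thm:B}(1) and the statement about rates in Theorem \ref{thm:C}.

\section{The weight filtration of a restricted enveloping algebra}

Throughout this section $H=u(L)$. Such a Hopf algebra has a second, increasing filtration, and we play it off against the $J$-adic one.

\subsection{Power maps and length}

\begin{defn}
The \emph{weight filtration} $F_0\subset F_1\subset\cdots$ of $u(L)$ is defined by letting $F_K$ be the span of the products of at most $K$ elements of $L$.
\end{defn}

Since $L$ acts by derivations, each $F_K$ is a submodule of the adjoint module.

\begin{rmk}
The power map $\lambda_r=\mathrm{Id}^{*r}$ of \cite{hess} sends a product of $K$ primitive elements to a sum of $r^K$ reorderings of it. It therefore preserves $F_K$ and acts on $F_K/F_{K-1}$ as multiplication by $r^K$. In characteristic zero the eigenspaces split the filtration, giving the Hodge decomposition. In characteristic $p$ we use only the filtration. The gain comes from the fact that a basis element occurs at most $p-1$ times in a monomial, so that monomials of large weight have very large degree.
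\end{rmk}

Fix $m$, and choose a basis $x_1,\dots,x_r$ of $L/L_{m+1}$ adapted to the dimension series. Let $d_i$ be the filtration degree of $x_i$. A \emph{monomial} is an element $x_1^{e_1}\cdots x_r^{e_r}$ of $H_m$ with $0\leq e_i<p$. Its \emph{length} is $\sum e_i$, and its \emph{degree} is $\sum e_id_i$.

By Lemma \ref{lem:pbw}, the monomials form a basis of $H_m$ that is adapted to both filtrations. Those of degree at least $j$ span $J^j$, and those of length at most $K$ span $F_K$.

\subsection{The main estimate}

\begin{prop}\label{prop:main}
Let $x\geq 1$ and $B>1$ be real numbers such that $\ell(x/B)\leq\ell(x)/16$. Then
$$\kappa(H_{\lfloor x\rfloor})\geq\frac17\exp\Big(\frac{\ell(x)}{16B}\Big).$$
\end{prop}

\begin{proof}
Put $m=\lfloor x\rfloor$, $r=\ell(x)$, $q=p-1$ and $\kappa=\kappa(H_m)$. We may assume that $r>0$. Call a monomial \emph{long} if its length is at least $qr/8$, and \emph{short} otherwise.

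At most $r/16$ of the $d_i$ are less than or equal to $x/B$. A long monomial thus has at least $qr/16$ factors of degree greater than $x/B$. Its degree is therefore at least
$$D=\frac{qrx}{16B}.$$

The short monomials span a submodule $F$ of the adjoint module. The Hilbert series of $N=H_m/F$ counts the long monomials by degree. Choose $\kappa$ monomials whose images form a basis of $H_m/[H_m,H_m]$. They generate the adjoint module, so the long ones among them generate $N$. By Lemma \ref{lem:count},
\begin{equation}\label{eqn:key}
N(t)\leq\kappa\,t^DP_m(t)\qquad(0<t<1).
\end{equation}

Take $t=\exp(-1/(qx))$, so that $t^{-D}=\exp(r/(16B))$. It remains to show that $\pi=N(t)/P_m(t)$ is at least $1/7$.

The number $\pi$ is the probability that a random monomial is long, when the exponents are independent and $e_i=j$ has probability proportional to $w_j=t^{jd_i}$. Since $d_i\leq x$, all $w_j$ lie in $[1/3,1]$. Hence
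$$jw_j+(q-j)w_{q-j}\geq q\min(w_j,w_{q-j})\geq\frac q4(w_j+w_{q-j}).$$
Summing over $0\leq j\leq q$ shows that the mean of $e_i$ is at least $q/4$. The mean length is therefore at least $qr/4$. As the length never exceeds $qr$, we get
$$\frac14\leq\frac{1-\pi}8+\pi,$$
that is, $\pi\geq1/7$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The rates agree by Theorem \ref{thm:rate}. If $\beta=0$, both orders vanish by Lemma \ref{lem:order}(1).

Otherwise let $0<b<\beta$, and choose an integer $B$ with $B^b\geq16$. Since $\ell$ is nondecreasing, the sequence $\ell(B^j)/B^{jb}$ is unbounded. Infinitely many of its terms are thus at least $1$ and at least as large as the preceding term. For the corresponding $m=B^j$ we have
$$\ell(m)\geq m^b\qquad\text{and}\qquad\ell(m/B)\leq\ell(m)/16.$$
Proposition \ref{prop:main} and Lemma \ref{lem:order}(2) give $\ord c\geq b/(b+1)$. Letting $b$ tend to $\beta$ and applying Lemma \ref{lem:order}(1), we obtain
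$$\ord c=\ord a=\beta/(\beta+1).$$
If $a$ is not polynomially bounded, then $\beta\geq1$ by Lemma \ref{lem:dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Here $u(L)$ is finite dimensional and local. It is a symmetric algebra, because every $\operatorname{ad}x$ has trace zero \cite{schue}. Its center thus has dimension $\kappa=\kappa(u(L))$. Note that $\kappa\geq\kappa(H_m)$ for every $m$.

Since $L$ is an $n$-dimensional module over the local algebra $u(L)$, it is annihilated by $J^n$. Hence $L_n$ is central in $L$, and $u(L_n)$ lies in the center of $u(L)$. If $\dim L_n\geq n/2$, then $\kappa\geq2^{n/2}$ and we are done. We may therefore assume that $\ell(n)\geq n/2$.

Put $s=\lceil\sqrt{\log n}\,\rceil$, $B=n^{1/s}$ and $y_j=n/B^j$ for $0\leq j\leq s$. Then $y_s=1$, and
$$B\leq e^{\sqrt{\log n}},\qquad 16^s\leq16\,e^{3\sqrt{\log n}}.$$

Suppose first that $\ell(y_{j+1})\leq\ell(y_j)/16$ for some $j<s$, and take the least such $j$. Then $\ell(y_j)\geq n/(2\cdot16^j)$. Proposition \ref{prop:main} gives
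$$\kappa\geq\frac17\exp\Big(\frac n{2\cdot16^sB}\Big),$$
which implies the claim.

If there is no such $j$, then $\ell(1)\geq n/(2\cdot16^s)$. As $H_1$ is commutative, $\kappa\geq2^{\ell(1)}$. This again suffices, because $\log2\geq e^{-\sqrt{\log n}}$ for $n\geq 2$.
\end{proof}

\begin{ex}\label{ex:linear}
Suppose that $m\leq\ell(m)\leq Cm$ for all $m$, where $C$ is an integer. Proposition \ref{prop:main} applies to every $m$, with $B=16C$, and gives
$$c\big((p-1)Cm^2\big)\geq\tfrac17\exp\big(m/(256C)\big).$$
In this case $\log c(n)$ is at least a positive multiple of $\sqrt n$ for all large $n$.
\end{ex}

\begin{ex}\label{ex:witt}
Over $\mathbb Q$, let $W$ be the Lie algebra with basis $e_1,e_2,\dots$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$. It is generated by $e_1$ and $e_2$. Grade its enveloping algebra $H$ by giving $e_i$ degree $i$. Then $a(n)$ is at least the number of partitions of $n$, so $\ord a\geq 1/2$.

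By symmetrization, the graded dual of $H/[H,H]$ is the space of invariant polynomial functions on $W$. For $j\geq2$, the operator $\operatorname{ad}e_1$ sends $e_j$ to a nonzero multiple of $e_{j+1}$. An element with nonzero $e_1$-coordinate can therefore be conjugated into the plane spanned by $e_1$ and $e_2$, modulo terms of arbitrarily high degree. Thus invariant functions are determined by their restrictions to this plane. As $J^{n+1}$ contains all elements of degree greater than $2n$, it follows that $c(n)=O(n^2)$.
\end{ex}

\section{Conjugacy growth of groups}

A group algebra has no weight filtration to which the argument above applies. We count orbits in finite quotients instead, in the spirit of the elementary class number estimates for nilpotent groups \cite{sherman}.

\subsection{Finite quotients}

\begin{lem}\label{lem:orbits}
\begin{enumerate}
\item If $V$ is an abelian normal subgroup of a finite group $Q$, then $Q$ has at least $|V|/|Q:V|$ conjugacy classes.
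\item Let $Q$ be a finite $p$-group that is a quotient of $G$, with $Q_{d+1}=1$. Then $Q$ has at most $\xi\big((p-1)d\log_p|Q|\big)$ conjugacy classes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every class contained in $V$ has at most $|Q:V|$ elements.

(2) Apply (\ref{eqn:finite}) and Lemma \ref{lem:ball} to $Q$, with the image of the generating set of $G$.
\end{proof}

\subsection{Torsion-free nilpotent quotients}

Example \ref{ex:witt} shows that rational coefficients cannot be expected to prove Theorem \ref{thm:A}. We use quotients of exponent $p^2$, where $p$ grows with the radius. The $p^{\text{th}}$ powers enlarge an abelian normal subgroup without enlarging the group that acts on it.

\begin{prop}\label{prop:squares}
Let $N$ be a finitely generated, torsion-free nilpotent group of Hirsch length $h$ and class at most $w$. Let $A$ be an abelian normal subgroup of rank $r$ such that $N/A$ is torsion-free. For every prime $p>w$, the group $N$ has a finite quotient $Q$ with at least $p^r$ conjugacy classes, of order dividing $p^{2h}$ and of exponent dividing $p^2$.
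\end{prop}

\begin{proof}
The pro-$p$ completion of $N$ is torsion-free of class less than $p$. Under the Lazard correspondence \cite{lazard}, it is a Lie algebra $\Lambda$ that is free of rank $h$ over $\zz_p$. The correspondence identifies normal subgroups with ideals and abelian subgroups with abelian subalgebras, and it preserves the orders of elements.

Pro-$p$ completion is exact on finitely generated nilpotent groups. The closure of $A$ therefore corresponds to an abelian ideal $\Lambda'$ such that $\Lambda/\Lambda'$ is free of rank $h-r$. Consider the ideal $U=p\Lambda+\Lambda'$. We have
$$[U,U]\subset p^2\Lambda+p\Lambda'=pU.$$

Let $Q$ be the group corresponding to $\Lambda/pU$. It is a quotient of $N$, and its order and exponent are as claimed because $p^2\Lambda\subset pU$. The ideal $U/pU$ corresponds to an abelian normal subgroup of order $p^h$ and index $|\Lambda/U|=p^{h-r}$. Now apply Lemma \ref{lem:orbits}(1).
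\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Gamma_j$ be the isolator of $\gamma_j(G)$, so that $G/\Gamma_j$ is the largest torsion-free quotient of class less than $j$. Recall that $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$. Let $r_j$ be the rank of $\Gamma_j/\Gamma_{j+1}$, and put $h(x)=\sum_{j\leq x}r_j$.

The graded Lie algebra $\bigoplus_j\Gamma_j/\Gamma_{j+1}\otimes\mathbb Q$ is generated in degree one, so $r_1\leq g$ and $r_{j+1}\leq gr_j$. Since $h$ is unbounded, $r_j\geq1$ for all $j$.

Given $w\geq 2$, let $m$ be the least integer with $h(m)\geq w$. Then
$$m\leq w\qquad\text{and}\qquad h(m)\leq(g+1)w.$$
The intervals $(b/2,b]$ with $b=m/2^i\geq1$ cover $[1,m]$, and there are at most $1+\log_2w$ of them. For one of them,
$$r:=h(b)-h(b/2)\geq\frac w{1+\log_2w}.$$

Put $N=G/\Gamma_{\lfloor b\rfloor+1}$, and let $A$ be the image of $\Gamma_{\lfloor b/2\rfloor+1}$ in $N$. Then $A$ is abelian of rank $r$, and $N/A$ is torsion-free. By Bertrand's postulate there is a prime $p$ with $w<p\leq2w$. Proposition \ref{prop:squares} provides a quotient $Q$ of $G$ whose number of conjugacy classes is at least
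$$p^r\geq2^{\,w\log_2w/(1+\log_2w)}\geq2^{w/2}.$$

The group $Q$ has class at most $w$ and exponent dividing $p^2$. By (\ref{eqn:lazard}), $Q_{pw+1}=1$. Moreover $\log_p|Q|\leq2(g+1)w$. Since
$$(p-1)\cdot pw\cdot2(g+1)w\leq8(g+1)w^4,$$
Lemma \ref{lem:orbits}(2) proves the inequality.

Finally, if $h$ is bounded, then the series $\Gamma_j$ is eventually constant. When $G$ is residually torsion-free nilpotent, the final term is trivial, so $G$ is nilpotent.
\end{proof}

\subsection{The graded group algebra mod $p$}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
The subgroup $G_{m+1}/G_{2m+1}$ of $G/G_{2m+1}$ is abelian and normal. By Lemma \ref{lem:orbits}(1),
\begin{equation}\label{eqn:doubling}
\log_p\kappa(H_{2m})\geq\ell(2m)-2\ell(m).
\end{equation}
The hypothesis implies that $\beta\geq1$. In view of Lemmas \ref{lem:ball} and \ref{lem:order}(1), it suffices to prove that $\ord c\geq\beta/(\beta+1)$.

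Suppose that $\beta>1$, and let $1<b<\beta$. The sequence $\ell(2^j)/2^{jb}$ is unbounded. As in the proof of Theorem \ref{thm:C}, there are infinitely many $m$ with
$$\ell(2m)\geq(2m)^b\qquad\text{and}\qquad\ell(2m)\geq2^b\ell(m).$$
For these $m$, the right side of (\ref{eqn:doubling}) is at least $(1-2^{1-b})\ell(2m)$. Lemma \ref{lem:order}(2) gives $\ord c\geq b/(b+1)$, and we let $b$ tend to $\beta$.

Suppose now that $\beta=1$. The sequence $u_j=\ell(2^j)/2^j$ is unbounded, so $u_{j+1}-u_j\geq j^{-2}$ for infinitely many $j$. For such a $j$, put $m=2^j$ and $n=2(p-1)m\,\ell(2m)$. By (\ref{eqn:finite}) and (\ref{eqn:doubling}),
$$\log_pc(n)\geq2m(u_{j+1}-u_j)\geq2m/j^2.$$
Since $n\leq m^{2+o(1)}$, it follows that $\ord c\geq1/2$.
\end{proof}

\begin{cor}\label{cor:respgap}
Let $G$ be a finitely generated, residually $p$ group with $\ord\xi<1/2$. Then either $G$ is virtually nilpotent, or there is a constant $C$ such that $m\leq\ell(m)\leq Cm$ for all $m$.
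\end{cor}

\begin{proof}
By Theorem \ref{thm:B}(2), $\ell(m)\leq Cm$ for some $C$. If every $l_m$ is positive, we are in the second case.

Otherwise the pro-$p$ completion of $G$ has finite rank \cite[Theorem 11.4]{ddms}. It is then linear over $\zz_p$ \cite[Chapter 7]{ddms}, and so is $G$. A finitely generated linear group is virtually nilpotent or has exponential conjugacy growth \cite{breuillard-cornulier}, \cite{bclm}.
\end{proof}

\begin{rmk}
In the remaining case of Corollary \ref{cor:respgap}, Example \ref{ex:linear} applies to $\gr\FF_pG$, which is a restricted enveloping algebra \cite{quillen}. This does not settle the question for $G$, because passing to the associated graded algebra can enlarge $HH_0$.
\end{rmk}

\section{Closed geodesics}\label{sec:geodesics}

Let $M$ be a closed, connected Riemannian manifold, and let $N(T)$ be the number of geometrically distinct prime closed geodesics of length at most $T$. We make no assumption on the metric, and $N(T)$ may be infinite.

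\begin{thm}\label{thm:geodesics}
\begin{enumerate}
\item If the torsion-free nilpotent quotients of $\pi_1M$ have unbounded Hirsch length, then $N(T)\geq\exp(\varepsilon T^{1/4})$ for some $\varepsilon>0$ and all large $T$.
\item For every prime $p$, the function $a$ of $H=\FF_p[\pi_1M]$ satisfies
$$\limsup_{T\to\infty}\frac{\log N(T)}T\geq\frac{\rate a}{2\diam M}.$$
\item If moreover $\ell(m)/m$ is unbounded, then $\ord N\geq\ord a\geq1/2$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $\pi_1M$ is generated by finitely many loops of length at most $2\diam M$ \cite[Proposition 3.22]{gromov}. Use these generators, put $T=2n\diam M$, and let $T_0$ be the length of a shortest closed geodesic.

Each nontrivial conjugacy class counted by $\xi(n)$ contains a closed geodesic of length at most $T$. This geodesic is the image under $\lambda_r$ of an oriented prime closed geodesic, with $r\leq T/T_0$. Hence
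$$\xi(n)\leq1+2\,(T/T_0)\,N(T).$$
The three assertions now follow from Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

The hypothesis of part (1) says that the $1$-minimal Sullivan model of $M$ has infinitely many generators. It is the counterpart in degree one of rational hyperbolicity.

\begin{ex}
Put $b_i=\dim H^i(M;\FF_p)$, and suppose that $b_1\geq2$ and $4b_2<b_1^2$. The pro-$p$ completion of $\pi_1M$ has a minimal presentation with $b_1$ generators and at most $b_2$ relations. By the Golod--Shafarevich inequality \cite{ershov}, $1-b_1t+b_2t^2>0$ for every $t\in(0,1)$ at which $P(t)$ converges. Every metric on $M$ therefore satisfies
$$\limsup_{T\to\infty}\frac{\log N(T)}T\geq\frac1{2\diam M}\log\frac{b_1+\sqrt{b_1^2-4b_2}}2.$$
\end{ex}

\appendix
\section{A basis adapted to both filtrations}\label{app:pbw}

We include a proof of the form of the Poincar\'e--Birkhoff--Witt theorem that was used in Proposition \ref{prop:main}; compare \cite{riley-shalev}.

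\begin{lem}\label{lem:pbw}
In $H_m=u(L/L_{m+1})$, the monomials of degree at least $j$ form a basis of $J^j$, and the monomials of length at most $K$ form a basis of $F_K$.
\end{lem}

\begin{proof}
The monomials form a basis of $H_m$, by the Poincar\'e--Birkhoff--Witt theorem for restricted Lie algebras. Assign a length and a degree to an arbitrary word in the $x_i$ in the obvious way. Any word can be rewritten as a linear combination of monomials by means of the relations
$$x_kx_i=x_ix_k+[x_k,x_i]\quad(k>i),\qquad x_i^p=x_i^{[p]}.$$
The process terminates, by induction on the length and then on the number of inversions.

Neither relation increases the length. Neither decreases the degree, because $[x_k,x_i]$ is a combination of basis elements of degree at least $d_k+d_i$, and $x_i^{[p]}$ is a combination of basis elements of degree at least $pd_i$.

The space $F_K$ is spanned by the words of length at most $K$, hence by the monomials of length at most $K$. The ideal $J^j$ is spanned by the words of length at least $j$. These have degree at least $j$, so $J^j$ lies in the span of the monomials of degree at least $j$. Conversely, every such monomial lies in $J^j$, since $x_i\in J^{d_i}$.
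\end{proof}

\end{document}
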